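\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\W}{\mathcal{W}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\restr}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the existence of minimizers for an isoperimetric problem with Wasserstein penalty term in $\R^d$}
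\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the problem
\[
\min\left\{P(E)+\lambda W_p(\Leb\restr E,\Leb\restr F):~E,F\subseteq\R^d,~\abs{E\cap F}=0,~\abs{E}=\abs{F}=1\right\}
\]
has a solution for all $d\ge1$, $p\in[1,\infty)$ and $\lambda>0$. Here $P$ is the perimeter and $W_p$ is the $p$-Wasserstein distance. Xia and Zhou obtained this for small $\lambda$ when $\frac1p+\frac2d>1$. The remaining cases were settled by Novack, Topaloglu and Venkatraman and by Candau-Tilh and Goldman. We cut a competitor once along a periodic grid, discard the small pieces, line up the others and dilate. This puts the competitor in a fixed ball without raising its energy, and the direct method applies.
\end{abstract}

\section{Introduction}

This paper concerns a question of Buttazzo, Carlier and Laborde \cite{BCL20}. Given $p\in[1,\infty)$ and $\lambda>0$, they asked whether the minimum in
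\begin{equation}\label{eq:main}
\min\left\{P(E)+\lambda W_p(\Leb\restr E,\Leb\restr F):~E,F\subseteq\R^d,~\abs{E\cap F}=0,~\abs{E}=\abs{F}=1\right\}
\end{equation}
is attained. The energy comes from a model of lipid bilayers due to Peletier and R\"oger \cite{PR09}. The cases $d\le2$ and the analogous problem in a bounded domain are solved in \cite{BCL20}. For $d\ge3$ the following is known.
\begin{itemize}
\item Xia and Zhou \cite{XZ20} prove existence when $\frac1p+\frac2d>1$ and $\lambda\le\lambda_0(d,p)$. They obtain bounded competitors from Almgren's nucleation lemma, and uniformly bounded ones from the quantitative isoperimetric inequality.
\item Novack, Topaloglu and Venkatraman \cite{NTV23} prove existence for all $p$ and $\lambda$. They use the nucleation lemma, volume-fixing variations, an $L^1$-Lipschitz estimate for the transport term and density arguments along a minimizing sequence.
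\item Candau-Tilh and Goldman \cite{CG22} independently reach the same range. They build generalized minimizers by concentration-compactness, show with a Lipschitz estimate and an interpolation inequality that these are quasi-minimizers of the perimeter, and apply the density estimates for quasi-minimizers. This method is axiomatized in \cite{Can24}.
\end{itemize}

We prove the full result without any of these tools. Apart from basic measure theory and BV calculus, we only need the ordinary isoperimetric inequality, with any constant.

\begin{theorem}\label{thm:main}
For every $d\ge1$, $p\in[1,\infty)$ and $\lambda>0$, problem \eqref{eq:main} has a solution $(E,F)$ in which both sets are bounded.
\end{theorem}

In particular, the main theorem of \cite{XZ20} holds with any $\lambda_0$ and without the condition $\frac1p+\frac2d>1$.

The obstacle is that a minimizing sequence may lose volume at infinity. We remove it by improving each competitor separately, in three moves.
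\begin{itemize}
\item \textbf{Cutting.} We delete from $E$ a neighborhood of a suitable periodic grid, and then all the small pieces that remain. What is left is a bounded number of pieces of bounded size. The perimeter drops by at least $\Lambda$ times the deleted volume, where $\Lambda$ is as large as we wish (Proposition \ref{prop:cut}).
\item \textbf{Packing.} Optimal transport to the complement has finite range (Lemma \ref{lem:sat}). So the pieces can be placed in a row of bounded length without increasing the transport term.
\item \textbf{Dilating.} A dilation restores the volume. Its cost is at most proportional to the deleted volume, so the perimeter saved in the first move pays for it.
\end{itemize}

\begin{remark}
The individual moves have precedents. Packing and the finite range of the transport are used in \cite{BCL20,XZ20,NTV23,CG22}. Cutting off a small part, with the cut located by a differential inequality, and then dilating is the argument of Kn\"upfer and Muratov \cite{KM14}, adapted to \eqref{eq:main} in \cite{XZ20} for sets close to a ball. The closest relatives of Proposition \ref{prop:cut} are the surgeries of Mazzoleni and Pratelli \cite{MP13} and Bucur and Mazzoleni \cite{BM15} for eigenvalues, and of Novaga and Pratelli \cite[Section 3]{NP21} for Riesz-type energies, all of which cut along hyperplanes. Choosing a grid by averaging over its translates is the shifting trick of Hochbaum and Maass \cite{HM85}. The facts about transport in Lemmas \ref{lem:basic}, \ref{lem:lsc} and \ref{lem:sat} are known, see \cite{DMSV16,BCL20,XZ20,CG22,CGM23}, and we include short proofs.

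The simplification comes from making all the cuts at once, with a gain linear in the deleted volume. No error term has to be sent to zero, and $E$ need not be close to a ball or minimal in any sense. Since the cuts only remove material, monotonicity of the transport term takes the place of the Lipschitz estimate. We prove existence only: the regularity of minimizers and the optimality of the ball for small $\lambda$, both shown in \cite{CG22}, are not addressed.
\end{remark}

Sections \ref{sec:not} and \ref{sec:pre} fix the notation and relax \eqref{eq:main} to a problem for the single set $E$. Section \ref{sec:W} treats the transport term on bounded sets. Section \ref{sec:bdd} carries out the three moves, and Section \ref{sec:exist} concludes.

\section{Notations}\label{sec:not}
All sets are Borel, and sets that differ by a Lebesgue null set are identified.

\begin{center}
\begin{tabular}{l|l}
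$B(x,r)$, $B_r$ & Open balls of radius $r$ centered at $x$ and at the origin.\\
$\abs{E}$, $\omega_d$ & Lebesgue measure of $E$ and of $B_1$.\\
$E^c$, $\one_E$ & Complement and indicator function of $E$.\\
$\Leb\restr E$ & The measure with density $\one_E$.\\
$\gamma_1$, $\gamma_2$, $\spt\gamma$ & Marginals and support of a measure $\gamma$ on $\R^d\times\R^d$.\\
$\rho=(2/\omega_d)^{1/d}$ & Radius of a ball of volume $2$.
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:pre}

\subsection{Sets of finite perimeter}
The perimeter of $E$ is the total variation $P(E)=\abs{D\one_E}(\R^d)$. We use the following textbook facts \cite{AFP00,Mag12}.
\begin{enumerate}
\item[(P1)] The total variation is lower semi-continuous under $L^1$ convergence. A sequence of subsets of $B_R$ with bounded perimeters has a subsequence converging in $L^1$ to a subset of $B_R$.
\item[(P2)] There is $\kappa=\kappa(d)>0$ such that $P(S)\ge\kappa\abs{S}^{1-1/d}$ whenever $0<\abs{S}<\infty$.
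\item[(P3)] If the mutual distances of at most countably many sets $S_j$ are bounded below by a positive constant, then $P(\bigcup_jS_j)=\sum_jP(S_j)$.
\item[(P4)] If $P(E)<\infty$ and $\phi$ is Lipschitz, then $D(\phi\one_E)=\phi\,D\one_E+\one_E\nabla\phi\,dx$.
\end{enumerate}
We also recall the usual bound on the perimeter created by a cut.

\begin{lemma}\label{lem:slice}
Let $E$ have finite volume and perimeter, and let $u:\R^d\to\R$ be $1$-Lipschitz. Put $D_r=E\cap\{u<r\}$ and $m(r)=\abs{D_r}$. Wherever the nondecreasing function $m$ is differentiable,
\[
P(D_r)+P(E\setminus D_r)\le P(E)+2m'(r).
\]
\end{lemma}
\begin{proof}
For $h>0$ let $\phi_h=\min\{1,(r-u)^+/h\}$. Then $\abs{\nabla\phi_h}\le h^{-1}\one_{\{r-h\le u<r\}}$ a.e. By (P4), the total variations of $\phi_h\one_E$ and $(1-\phi_h)\one_E$ add up to at most $P(E)+2(m(r)-m(r-h))/h$. As $h\to0$, these two functions converge in $L^1$ to $\one_{D_r}$ and $\one_{E\setminus D_r}$, and (P1) applies.
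\end{proof}

\subsection{Optimal transport theory}
A \emph{plan} is a finite nonnegative Borel measure $\gamma$ on $\R^d\times\R^d$, and its cost is
\[
c(\gamma):=\int\abs{x-y}^p\,d\gamma(x,y)\in[0,\infty].
\]
For sets of equal finite volume, $W_p(E,F):=W_p(\Leb\restr E,\Leb\restr F)$ is the infimum of $c(\gamma)^{1/p}$ over the plans with $\gamma_1=\Leb\restr E$ and $\gamma_2=\Leb\restr F$. By Prokhorov's theorem, a tight sequence of plans with bounded masses has a subsequence that converges narrowly, that is, against bounded continuous functions. The cost is lower semi-continuous for this convergence \cite[Chapter 1]{San15}.

\subsection{Relaxed formulation of problem (\ref{eq:main})}
As in \cite{CG22,CGM23}, we allow the target to be any density that fits in the complement of $E$.

\begin{definition}
For $\abs{E}<\infty$, let $\Gamma(E)$ be the set of plans with $\gamma_1=\Leb\restr E$ and $\gamma_2\le\Leb\restr E^c$, and put
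\[
\W(E):=\inf_{\gamma\in\Gamma(E)}c(\gamma)^{1/p},\qquad T(E):=P(E)+\lambda\W(E).
\]
A plan attaining the infimum is called \emph{optimal for $E$}.
\end{definition}

The functional $\W$ is translation invariant. It is finite on bounded sets, since a bounded set can be translated off itself. Moreover,
\begin{equation}\label{eq:relax}
T(E)\le P(E)+\lambda W_p(E,F)\qquad\text{for every pair $(E,F)$ admissible in \eqref{eq:main}.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\abs{E}<\infty$.
\begin{enumerate}
\item[(a)] If $G_1,\dots,G_k$ are disjoint subsets of $E$, then $\sum_j\W^p(G_j)\le\W^p(E)$.
\item[(b)] If $t\ge1$, then $T(tE)\le t^{2d}\,T(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that the restriction of any $\gamma\in\Gamma(E)$ to $G_j\times\R^d$ belongs to $\Gamma(G_j)$. For (b), we have $P(tE)=t^{d-1}P(E)$ and $\W(tE)=t^{1+d/p}\W(E)$, and both exponents are at most $2d$.
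\end{proof}

\section{The Wasserstein functional on bounded sets}\label{sec:W}

\begin{lemma}[Lower semi-continuity]\label{lem:lsc}
Suppose that $E_n\subseteq B_R$ and $E_n\to E$ in $L^1$. Then some $\gamma\in\Gamma(E)$ satisfies $c(\gamma)\le\liminf_n\W^p(E_n)$. In particular $\W(E)\le\liminf_n\W(E_n)$, and, taking $E_n=E$, every bounded set has an optimal plan.
\end{lemma}
\begin{proof}
We may assume that the lower limit is finite. Along a subsequence, choose $\gamma^n\in\Gamma(E_n)$ whose costs converge to it. These plans are concentrated on $B_R\times\R^d$, have mass at most $\abs{B_R}$, and satisfy $\gamma^n(\{\abs{y}>R+s\})\le s^{-p}c(\gamma^n)$ for $s>0$. So they are tight, and a subsequence converges narrowly to a plan $\gamma$ with the required cost. Testing against nonnegative functions in $C_c(\R^d)$, we pass to the limit in $\gamma^n_1=\Leb\restr E_n$ and $\gamma^n_2\le\Leb\restr E_n^c$ and find $\gamma\in\Gamma(E)$.
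\end{proof}

An optimal plan never passes over free space. This one observation both bounds its range and shows that its target is a set.

\begin{lemma}[Saturation]\label{lem:sat}
Let $E$ be bounded with $\abs{E}\le1$, and let $\gamma$ be optimal for $E$. Then
\begin{enumerate}
\item[(a)] $\abs{x-y}\le\rho$ for all $(x,y)\in\spt\gamma$;
\item[(b)] $\gamma_2=\Leb\restr F$ for a bounded set $F\subseteq E^c$. Hence $\abs{F}=\abs{E}$ and $W_p(E,F)\le\W(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$, with $0\le f\le\one_{E^c}$, be the density of $\gamma_2$, and let $g=1-\one_E-f\ge0$ be the unused capacity. We claim that
\begin{equation}\label{eq:full}
g=0\quad\text{a.e. in }B(x,\abs{x-y}),\qquad\text{for every }(x,y)\in\spt\gamma.
\end{equation}
Suppose that this fails at $(x,y)$, and put $r=\abs{x-y}$. For small $\delta>0$, both measures
\[
\sigma=\gamma\restr\big(B(x,\delta)\times B(y,\delta)\big),\qquad \nu=g\,\Leb\restr B(x,r-3\delta)
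\]
are nonzero. Scale down the heavier one so that they have the same mass $\varepsilon>0$. Then the plan $\gamma-\sigma+\varepsilon^{-1}\sigma_1\otimes\nu$ lies in $\Gamma(E)$. It costs less than $\gamma$, because $\sigma$ moves mass by more than $r-2\delta$ and $\sigma_1\otimes\nu$ moves it by less than $r-2\delta$. This contradiction proves \eqref{eq:full}.

(a) By \eqref{eq:full}, $\omega_d\abs{x-y}^d\le\int(\one_E+f)\le2$ on $\spt\gamma$.

(b) Let $A=\{0<f<1\}$, so that $A\subseteq E^c$ and $g>0$ on $A$. Suppose that $\abs{A}>0$. Then $\gamma(E\times A)=\int_Af>0$. Since $\gamma_2$ is absolutely continuous, there is $(x,y)\in\spt\gamma\cap(E\times A)$ such that $A$ has density $1$ at $y$. As $x\ne y$, the ball $B(x,\abs{x-y})$ has density $\frac12$ at $y$. It therefore meets $A$ in positive measure, contrary to \eqref{eq:full}. So $f$ is a.e. the indicator of a set $F$, which is bounded by (a).
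\end{proof}

\section{Existence of a minimizing sequence of uniformly bounded sets}\label{sec:bdd}
The goal of this section is the following.

\begin{theorem}\label{thm:bdd}
For every $M>0$ there is $R=R(d,M)$ with this property: if $\abs{E}=1$ and $T(E)\le M$, then there is a set $\widetilde E\subseteq B_R$ with $\abs{\widetilde E}=1$ and $T(\widetilde E)\le T(E)$.
\end{theorem}

Its main ingredient involves the perimeter alone.

\begin{proposition}[Cutting]\label{prop:cut}
Given $\Lambda\ge2d$, put $\eta=\left(\frac{\kappa}{2\Lambda}\right)^d$ and $L=2\lceil d/\eta\rceil$. Every set $E$ of finite perimeter with $\abs{E}=1$ contains disjoint sets $G_1,\dots,G_k$, with $0\le k\le1/\eta$, each lying in a translate of $[0,L]^d$, such that
\begin{equation}\label{eq:cut}
\sum_{j=1}^kP(G_j)+\Lambda\Big\lvert E\setminus\bigcup_{j=1}^kG_j\Big\rvert\le P(E).
\end{equation}
\end{proposition}
\begin{proof}
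By (P2) and the choice of $\eta$,
\begin{equation}\label{eq:small}
P(S)\ge2\Lambda\abs{S}\qquad\text{whenever }\abs{S}\le\eta.
\end{equation}

\emph{Step 1: choosing the grid.} For $a\in\{0,2,\dots,L-2\}$ let
\[
u_a(x)=\min_{1\le i\le d}\dist(x_i,a+L\Z).
\]
This is the distance to a cubic grid of period $L$. A real number is at distance less than $1$ from at most one even integer, so each $x$ lies in at most $d$ of the $L/2$ sets $\{u_a<1\}$. Hence one of these sets meets $E$ in volume at most $2d/L\le\eta$. Fix the corresponding $u=u_a$, and put $D_r=E\cap\{u<r\}$ and $m(r)=\abs{D_r}$. Thus $m(r)\le\eta$ for $r\le1$.

\emph{Step 2: choosing its thickness.} We claim that, for some $r\in(0,1)$,
\begin{equation}\label{eq:wall}
P(E\setminus D_r)+\Lambda m(r)\le P(E).
\end{equation}
Suppose not. Then $m>0$ on $(0,1)$, since \eqref{eq:wall} is trivial when $m(r)=0$. For a.e. $r\in(0,1)$, Lemma \ref{lem:slice}, the failure of \eqref{eq:wall}, \eqref{eq:small} and (P2) give in turn
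\[
2m'(r)\ge P(D_r)+P(E\setminus D_r)-P(E)>P(D_r)-\Lambda m(r)\ge\tfrac12P(D_r)\ge\tfrac\kappa2\,m(r)^{1-1/d}.
\]
So the nondecreasing function $m^{1/d}$ has derivative greater than $\frac{\kappa}{4d}$ a.e. in $(0,1)$. It follows that $m(1)^{1/d}>\frac{\kappa}{4d}\ge\frac{\kappa}{2\Lambda}=\eta^{1/d}$, contrary to Step 1.

\emph{Step 3: discarding the small pieces.} Fix $r$ as in \eqref{eq:wall}. The set $\{u\ge r\}$ is a union of closed cubes of side $L-2r$, at mutual distances at least $2r$. These cubes split $E\setminus D_r$ into pieces $E_z$, $z\in\Z^d$. By (P3), inequality \eqref{eq:wall} reads
\[
\sum_{z}P(E_z)+\Lambda\abs{D_r}\le P(E).
\]
Let $G_1,\dots,G_k$ be the pieces of volume greater than $\eta$, so that $k\le1/\eta$. Every other piece has $P(E_z)\ge\Lambda\abs{E_z}$ by \eqref{eq:small}, and \eqref{eq:cut} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Apply Proposition \ref{prop:cut} with $\Lambda=2\max\{M,d\}$. Translate each $G_j$ to a subset $G_j'$ of the cube
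\[
Q_j=[0,L]^d+\big(j(L+3\rho),0,\dots,0\big),
\]
and put $G=\bigcup_jG_j'$ and $v=\abs{G}=\sum_j\abs{G_j}\le1$. Since $k\le1/\eta$, we have $G\subseteq B_{R/2}$ for some $R=R(d,M)$.

Let $\gamma^j$ be optimal for $G_j'$. The closed $\rho$-neighborhoods $U_j$ of the cubes $Q_j$ are pairwise disjoint. By Lemma \ref{lem:sat}(a), the marginal $\gamma^j_2$ is concentrated on $U_j\setminus G_j'=U_j\setminus G$, and its density is at most $1$. Therefore $\sum_j\gamma^j\in\Gamma(G)$, and Lemma \ref{lem:basic}(a) yields
\[
\W^p(G)\le\sum_j\W^p(G_j)\le\W^p(E).
\]
Also $P(G)\le P(E)-\Lambda(1-v)$ by (P3) and \eqref{eq:cut}. As $\Lambda\ge2T(E)$, we conclude that
\[
0\le T(G)\le T(E)-2(1-v)T(E)=(2v-1)\,T(E)\le v^2\,T(E).
\]
Since $T(E)>0$ by (P2), this forces $v\ge\frac12$. So $\widetilde E=v^{-1/d}G$ has volume $1$ and lies in $B_R$. By Lemma \ref{lem:basic}(b), $T(\widetilde E)\le v^{-2}\,T(G)\le T(E)$.
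\end{proof}

\section{Existence of minimizers}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\inf\{T(E):\abs{E}=1\}$, which is finite because balls have finite energy. By Theorem \ref{thm:bdd} with $M=\tau+1$, there are sets $E_n$ of volume $1$ in a fixed ball $B_R$ with $T(E_n)\to\tau$. Their perimeters are bounded. By (P1), a subsequence converges in $L^1$ to a set $E\subseteq B_R$ with $\abs{E}=1$, and $T(E)\le\tau$ by (P1) and Lemma \ref{lem:lsc}.

Take an optimal plan for $E$, and let $F$ be the bounded set given by Lemma \ref{lem:sat}(b). Then $(E,F)$ is admissible in \eqref{eq:main}. For any admissible pair $(E',F')$, inequality \eqref{eq:relax} gives
\[
P(E)+\lambda W_p(E,F)\le T(E)\le\tau\le T(E')\le P(E')+\lambda W_p(E',F').
\]
Hence $(E,F)$ solves \eqref{eq:main}.
\end{proof}

\end{document}
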